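\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}

\title{A Short Proof of Approximate Turing Kernelization\\
for Problems Parameterized by Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

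\begin{document}
\maketitle

\begin{abstract}
Hols, Kratsch, and Pieterse [ESA 2020] proved that every \emph{friendly} graph
problem has a $(1+\varepsilon)$-approximate Turing kernel of size polynomial in
the treewidth $\ell$. Most of their proof is spent on finding a bag at which to
cut the graph, guided by an approximation algorithm. We show that no such search
is needed. A dynamic program tries every bag and keeps the best outcome, and one
short induction analyzes it for both minimization and maximization problems.

As a result, the approximation algorithm can be dropped from the hypotheses and
its guarantee from the size bound. We recover the original theorem with its exact
bound, as well as the approximate Turing kernel with $\Oh(\ell^2/\varepsilon)$
vertices for \textsc{Independent Set}.
\end{abstract}

\section{Introduction}

Kernelization measures how far a hard problem can be shrunk by efficient
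preprocessing: the aim is an equivalent instance whose size is bounded in terms
of a parameter, ideally by a polynomial. When the parameter is treewidth, this is
usually too much to ask. Already \textsc{Independent Set} has no polynomial
kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{BDFH09,FS11}.

Two relaxations have been proposed in response to such lower bounds. A
\emph{Turing kernel}~\cite{BFFLSV12} may pass many small instances to an oracle.
A \emph{lossy kernel}~\cite{LPRS17} may lose a small factor in the quality of the
solution. Lokshtanov et al.~\cite{LPRS17} asked whether the two together suffice
for \textsc{Independent Set} parameterized by treewidth.

Hols, Kratsch, and Pieterse~\cite{HKP20} showed that they do. Their main theorem
gives polynomial-size $(1+\varepsilon)$-approximate Turing kernels for all
\emph{friendly} problems. Informally, such a problem (1)~is additive over disjoint
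unions, (2)~changes monotonically and by at most $f(|X|)$ when a vertex set $X$
is deleted, (3)~has lossy kernels, of size $h$, for the parameter solution value
plus treewidth, and (4)~has an approximation algorithm with a polynomial
guarantee $\varphi$.

Their proof repeatedly cuts off a subtree of the tree decomposition whose optimum
is large enough to pay for deleting a bag, yet small enough for the lossy kernel.
The difficulty is to find this subtree, since optima cannot be computed. They
estimate the optima using~(4) and go through the node types of a nice tree
decomposition. Both this search and the subsequent error analysis are carried out
twice, once for minimization and once for maximization. Kratsch and
Kunz~\cite{KK23} later applied the same cut-and-recurse strategy to domination
problems. We are not aware of another proof of the general theorem.

\subparagraph{Our results}
We give a proof without the search. For each subtree of the decomposition, our
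algorithm tries every bag in that subtree. It solves the part above the bag with
the lossy kernel, reuses the solutions already computed below the bag, and keeps
the best result. A good bag now has to be chosen only in the analysis, where
exact optima are available, and there the choice takes one line. We need no
estimates of optima, no nice tree decompositions, and no splitting of solutions,
and a single induction covers minimization and maximization.

The statement becomes stronger as well. Condition~(4) is not used, and the number
of vertices per oracle call changes from
\[
 h\Big(\frac{\varepsilon}{3},\
 \varphi\Big(\frac{6f(\ell+1)}{\varepsilon}+f(1),\ell\Big)+\ell\Big)
 \qquad\text{to}\qquad
 h\Big(\frac{\varepsilon}{3},\ \frac{6f(\ell+1)}{\varepsilon}+\ell\Big).
\]
The price is a number of oracle calls that is quadratic in the size of the
decomposition, instead of one call per piece.

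The framework is due to Hols et al., as is the idea of deleting bags and
kernelizing the pieces. Letting a dynamic program try all cuts and selecting good
ones only in the analysis is familiar from geometric approximation schemes (see,
e.g., Adamaszek and Wiese~\cite{AW13}). Our induction is a version of the
classical fact that a tree can be cut into few pieces with at most two boundary
nodes each, as in the tree partitions of Gazit et al.~\cite{GMT88} and in
protrusion decompositions~\cite{FLMS12}. Paying for separators by a negative term
in the induction hypothesis is also standard (cf.~\cite{FLRS11}). We use no result
of these papers as a black box.

\subparagraph{Overview}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:meta} contains the
algorithm and its analysis. In Section~\ref{sec:consequences} we deduce the
theorem in its original form and the bound for \textsc{Independent Set}.

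\section{Preliminaries}\label{sec:prelims}

Graphs are simple and undirected. For a graph $G$ and any set $X$, we write $G-X$
for the subgraph induced by $V(G)\setminus X$.

\subparagraph{Treewidth}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag}
$X_t\subseteq V(G)$ for each node $t$, such that every edge is contained in a bag
and the bags containing any given vertex form a non-empty subtree. Its
\emph{width} is $\max_t|X_t|-1$. As in~\cite{HKP20}, the input graph comes with a
tree decomposition of width at most $\ell$. Induced subgraphs inherit one by
restricting the bags.

Root $T$ at an arbitrary node $r$. Let $T_t$ be the subtree consisting of $t$ and
its descendants, and let $V_t$ be the union of its bags. Let $G_t$ be the subgraph
of $G$ induced by the vertices that occur \emph{only} in bags of $T_t$. Thus
$G_r=G$, and $G_s$ is an induced subgraph of $G_t$ for every node $s$ of $T_t$.

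\begin{observation}\label{obs:cut}
Let $s$ be a node of $T_t$ and let $R:=G_t-V_s$. Then
\begin{enumerate}[label=(\roman*),nosep]
\item $G_t-X_s$ is the disjoint union of $R$ and the graphs $G_u$ for the
children $u$ of $s$, and
\item the disjoint union of $R$ and $G_s$ is an induced subgraph of $G_t$.
\end{enumerate}
\end{observation}
\begin{proof}
Since the bags containing a vertex form a subtree, the sets $V(G_u)$ partition
$V_s\setminus X_s$. An edge with an endpoint in $G_u$ lies in a bag of $T_u$, and
such a bag meets neither $R$ nor $G_{u'}$ for another child $u'$. This gives~(i).
Likewise, the vertices of $G_s$ and their incident edges lie in bags of $T_s$,
which avoid $R$. This gives~(ii).
\end{proof}

\subparagraph{Approximation, Kernelization, and Turing Kernelization}
We follow~\cite{HKP20,LPRS17}. A graph optimization problem $\cP$ assigns a value
$\cP(G,S)\in\mathbb{R}\cup\{\pm\infty\}$ to each graph $G$ and each string $S$ of
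polynomially bounded length. Strings of finite value are \emph{solutions}, and
$\OPT(G)$ is the optimal value. Like the algorithms in~\cite{HKP20}, ours
evaluates and compares values, which is assumed to take polynomial time. For
$c\geq1$, a solution $S$ is \emph{$c$-approximate} if
$\cP(G,S)\leq c\cdot\OPT(G)$ for minimization, and $\OPT(G)\leq c\cdot\cP(G,S)$
for maximization.

Parameterizing by $m=k+\ell$, where $k$ stands for the solution value, means
passing to the truncated objective
\[\cP^\bot(G,m,S):=\min\{\cP(G,S),\,m+1\}.\]
An \emph{$\alpha$-approximate kernel} for $\cP^\bot$ consists of two
polynomial-time algorithms. The first \emph{reduces} $(G,m)$ to an instance
$(G',m')$ of size bounded in terms of $m$. The second \emph{lifts} solutions of
$(G',m')$ to solutions of $(G,m)$, turning $c$-approximate ones into
$\alpha c$-approximate ones for every $c$. Here both ratios refer to $\cP^\bot$.

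An \emph{$\alpha$-approximate Turing kernel with $g(\ell)$ vertices} for $\cP$ is
a polynomial-time algorithm that may call an oracle for $\cP$ on graphs with at
most $g(\ell)$ vertices. If the oracle returns $c$-approximate solutions, the
algorithm must return an $\alpha c$-approximate solution. It is not told the value
of $c$.

\section{Meta result}\label{sec:meta}

We begin with the class of problems introduced by Hols et al.

\begin{definition}[{\cite[Section 4]{HKP20}}]\label{def:friendly}
A graph optimization problem $\cP$ is \emph{friendly} if the following hold.
\begin{enumerate}
\item\label{c:union} The empty graph has optimum $0$. If $G$ is the disjoint union
of $G_1$ and $G_2$, then $\OPT(G)=\OPT(G_1)+\OPT(G_2)$, and solutions $S_1$ of
$G_1$ and $S_2$ of $G_2$ give a solution $S_1\cup S_2$ of $G$ with value
$\cP(G_1,S_1)+\cP(G_2,S_2)$. Conversely, every solution of $G$ can be efficiently
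split in this way.

\item\label{c:delete} For some non-decreasing polynomial $f$, all graphs $G$ and
all $X\subseteq V(G)$ satisfy
\[\OPT(G-X)\leq\OPT(G)\leq\OPT(G-X)+f(|X|).\]
For minimization, a polynomial-time algorithm turns any solution $S$ of $G-X$ into
a solution $\cA(G,X,S)$ of $G$ with value at most $\cP(G-X,S)+f(|X|)$. For
maximization, $S$ is itself a solution of $G$ with the same value, and we set
$\cA(G,X,S):=S$.

\item\label{c:kernel} For every $\delta>0$, the problem $\cP^\bot$ parameterized
by $k+\ell$ has a $(1+\delta)$-approximate kernel with $h(\delta,k+\ell)$
vertices, where $h$ is polynomial in its second argument.

\item\label{c:approx} Given $G$ with a decomposition of width at most $\ell$, one
can find in polynomial time a solution $S$ with
$\cP(G,S)\leq\varphi(\OPT(G),\ell)$ for minimization, and
$\OPT(G)\leq\varphi(\cP(G,S),\ell)$ for maximization. Here $\varphi$ is a
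polynomial function that is non-decreasing in its first argument and satisfies
$\alpha\varphi(x,\ell)\leq\varphi(\alpha x,\ell)$ for $\alpha\geq1$.%
\footnote{In~\cite{HKP20} this inequality is strict for $\alpha>1$. Allowing
equality only enlarges the class.}
\end{enumerate}
\end{definition}

Since parameters are integers, the second argument of $h$ is rounded down where
necessary. Conditions~\ref{c:union} and~\ref{c:delete} imply that $\OPT$ and $f$
are non-negative (take $X=V(G)$ and $X=\emptyset$).

Our only subroutine is the following. Fix $\delta>0$ and an integer $k\geq0$. For
an induced subgraph $H$ of the input graph, $\Solve(H)$ reduces $(H,k+\ell)$ with
the kernel of Condition~\ref{c:kernel}, calls the oracle on the reduced graph, and
lifts the answer. The oracle call has at most $h(\delta,k+\ell)$ vertices
\emph{however large $\OPT(H)$ is}. We may therefore run $\Solve$ on any $H$, at
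the risk of getting a poor solution or none at all.

To describe when the output is good, suppose that the oracle is $c$-approximate.
Let $d:=c(1+\delta)$ and define the \emph{weight} of $H$ by
\[
 w(H):=\begin{cases}
 d\cdot\OPT(H)&\text{for minimization,}\\
 \OPT(H)&\text{for maximization.}
 \end{cases}
\]
Call $H$ \emph{light} if $w(H)<k+1$, and \emph{heavy} otherwise. These notions are
used only in the analysis.

\begin{lemma}\label{lem:light}
If $H$ is light, then $\Solve(H)$ is a $d$-approximate solution of $H$.
\end{lemma}
\begin{proof}
The oracle's answer is also $c$-approximate for $\cP^\bot$, because $a\leq cb$
implies $\min\{a,z\}\leq c\min\{b,z\}$ for all $z\geq0$. Hence $S:=\Solve(H)$ is
$d$-approximate for $\cP^\bot$ on $(H,k+\ell)$. This instance is truncated at
$M:=k+\ell+1>w(H)\geq\OPT(H)$, so its optimum is still $\OPT(H)$. For maximization
we get $\OPT(H)\leq d\min\{\cP(H,S),M\}\leq d\cdot\cP(H,S)$. For minimization we
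get $\min\{\cP(H,S),M\}\leq d\cdot\OPT(H)<M$, so the minimum equals $\cP(H,S)$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\cP$ satisfy Conditions~\ref{c:union}--\ref{c:kernel} and let
$0<\varepsilon\leq1$. Then $\cP$ parameterized by treewidth $\ell$ has a
$(1+\varepsilon)$-approximate Turing kernel with
$h(\frac{\varepsilon}{3},k+\ell)$ vertices, where $k$ is
$\lfloor 6f(\ell+1)/\varepsilon\rfloor$ or any given larger integer that is
polynomially bounded in $\ell$.
\end{theorem}

\begin{algorithm}[ht]
\caption{An approximate Turing kernel that tries every bag.}\label{alg:main}
\begin{algorithmic}[1]
\For{each node $t$ of $T$, from the leaves to the root}
  \For{each node $s$ of $T_t$}
    \State $C_s\gets\cA\big(G_t,\ X_s\cap V(G_t),\
      \Solve(G_t-V_s)\cup\bigcup_{u\text{ child of }s}S_u\big)$
  \EndFor
  \State $S_t\gets$ the best of the candidates $\Solve(G_t)$ and $C_s$ for
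    $s\in V(T_t)$
\EndFor
\State \Return $S_r$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Let $\delta:=\varepsilon/3$ and $F:=f(\ell+1)$, so that $\delta(k+1)\geq2F$. Run
Algorithm~\ref{alg:main}, skipping any candidate for which $\Solve$ does not
return a solution. The remaining candidates are solutions of $G_t$ by
Observation~\ref{obs:cut}(i). There are $\Oh(|V(T)|^2)$ candidates in total, so
the running time is polynomial, and every oracle call has the claimed size.

To bound the approximation ratio, define the \emph{error} of a solution $S$ of $H$
by
\[
 \err(H,S):=\begin{cases}
 \cP(H,S)-d\cdot\OPT(H)&\text{for minimization,}\\
 \OPT(H)-d\cdot\cP(H,S)&\text{for maximization.}
 \end{cases}
\]
Better solutions have smaller error, and $d$-approximate solutions have error at
most $0$. By Condition~\ref{c:union}, weights and errors add up over disjoint
unions. By Condition~\ref{c:delete}, deleting vertices does not increase the
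weight, and putting back at most $\ell+1$ vertices with $\cA$ increases the error
by at most $F$.

\begin{claim}\label{claim:error}
For every node $t$, the solution $S_t$ exists. Its error is at most $0$ if $G_t$
is light, and at most $\delta w(G_t)-F$ if $G_t$ is heavy.
\end{claim}
\begin{claimproof}
We use induction from the leaves to the root. It suffices to exhibit one candidate
with the stated error. If $G_t$ is light, then $\Solve(G_t)$ is one by
Lemma~\ref{lem:light}.

Let $G_t$ be heavy. Choose a deepest node $s$ of $T_t$ with
\[w(G_s)>w(G_t)-(k+1),\]
noting that $t$ itself satisfies this inequality. By
Observation~\ref{obs:cut}(ii) we have $w(G_t-V_s)\leq w(G_t)-w(G_s)<k+1$, so
$\Solve(G_t-V_s)$ is a solution with error at most $0$. Let $U$ be the set of
children $u$ of $s$ for which $G_u$ is heavy, and let $W:=\sum_{u\in U}w(G_u)$.
The induction hypothesis for the children of $s$ gives
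\[\err(G_t,C_s)\leq F+\delta W-|U|\cdot F.\]
In both of the following cases, the right-hand side is at most $\delta w(G_t)-F$.
\begin{itemize}
\item If $|U|\geq2$, use $W\leq w(G_t)$, which follows from
Observation~\ref{obs:cut}(i).
\item If $|U|\leq1$, then $W\leq w(G_t)-(k+1)$. For $|U|=1$ this holds because $s$
is deepest, and for $U=\emptyset$ because $G_t$ is heavy. Hence
$\delta W\leq\delta w(G_t)-2F$.\qedhere
\end{itemize}
\end{claimproof}

At the root, Claim~\ref{claim:error} yields $\err(G,S_r)\leq\delta w(G)$. This
says that $\cP(G,S_r)\leq c(1+\delta)^2\,\OPT(G)$ for minimization, and that
$(1-\delta)\,\OPT(G)\leq c(1+\delta)\,\cP(G,S_r)$ for maximization. The theorem
follows, since $\delta\leq\frac13$ gives
\[(1+\delta)^2\leq\frac{1+\delta}{1-\delta}\leq1+3\delta=1+\varepsilon.\qedhere\]
\end{proof}

\subsection{Consequences}\label{sec:consequences}

We first check that Theorem~\ref{thm:main} contains the theorem of Hols et al.\
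with its exact size bound. The only point is that an approximation guarantee
$\varphi(x,\ell)$ cannot be smaller than $x$, except in a degenerate case.

\begin{corollary}[{\cite[Section 4]{HKP20}}]\label{cor:original}
For $0<\varepsilon\leq1$, every friendly problem parameterized by treewidth $\ell$
has a $(1+\varepsilon)$-approximate Turing kernel with
$h\big(\frac{\varepsilon}{3},
\varphi(\frac{6f(\ell+1)}{\varepsilon}+f(1),\ell)+\ell\big)$ vertices.
\end{corollary}
\begin{proof}
Let $x:=6f(\ell+1)/\varepsilon+f(1)$ and $k:=\lfloor\varphi(x,\ell)\rfloor$.
Condition~\ref{c:approx} implies $\OPT(H)\leq\varphi(\OPT(H),\ell)$ for every
induced subgraph $H$ of $G$. In particular,
$\varphi(x,\ell)\geq\varphi(0,\ell)\geq0$, so $k\geq0$. If $\OPT(G)=0$, then $G$
is light, and Algorithm~\ref{alg:main} succeeds by Lemma~\ref{lem:light} alone.
Otherwise, take a minimal induced subgraph with positive optimum $y$.
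Condition~\ref{c:delete} gives $y\leq f(1)\leq x$, and therefore
$\varphi(x,\ell)\geq\frac{x}{y}\varphi(y,\ell)\geq x$. Thus $k$ is large enough
for Theorem~\ref{thm:main}.
\end{proof}

The sharper bounds that Hols et al.\ observed for two of their problems come from
the same algorithm.

\begin{corollary}[\cite{HKP20}]
For $0<\varepsilon\leq1$, \textsc{Independent Set} and \textsc{Clique Cover}
parameterized by treewidth $\ell$ have $(1+\varepsilon)$-approximate Turing
kernels with $\Oh(\ell^2/\varepsilon)$ vertices.
\end{corollary}
\begin{proof}
Both problems satisfy Conditions~\ref{c:union} and~\ref{c:delete} with $f(x)=x$,
where for \textsc{Clique Cover} algorithm $\cA$ adds each vertex of $X$ as its own
clique. The proof of Theorem~\ref{thm:main} works for any polynomial-time
procedure $\Solve$ that satisfies Lemma~\ref{lem:light}. Set
$k:=\lfloor6(\ell+1)/\varepsilon\rfloor$. Let $\Solve(H)$ call the oracle on $H$
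itself if $|V(H)|\leq(\ell+1)(k+1)$, and return no solution otherwise.

A graph $H$ of treewidth at most $\ell$ is $(\ell+1)$-colorable, so it has an
independent set of size at least $|V(H)|/(\ell+1)$. This is a lower bound on
$\OPT(H)$ for both problems. Hence a light graph has fewer than $(\ell+1)(k+1)$
vertices and is passed to the oracle, as required.
\end{proof}

\section{Conclusion}

We have shown that the approximate Turing kernels for friendly problems follow
from a dynamic program that never needs to know which pieces of the graph have a
small optimum. Additivity, stability under vertex deletion, and lossy kernels for
solution value plus treewidth are all that is required.

Hols et al.\ also treat \textsc{Edge Clique Cover}, \textsc{Edge-Disjoint Triangle
Packing}, and \textsc{Connected Vertex Cover}, each by a separate argument. These
problems are not friendly, so they lie outside both their general theorem and
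ours. It would be interesting to find a relaxation of Conditions~\ref{c:union}
and~\ref{c:delete} under which one equally short proof covers them too.

\begin{thebibliography}{10}

\bibitem{AW13}
A.~Adamaszek and A.~Wiese.
Approximation schemes for maximum weight independent set of rectangles.
In \emph{Proc.\ FOCS}, 2013. arXiv:1307.1774.

\bibitem{BFFLSV12}
D.~Binkele-Raible, H.~Fernau, F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and
Y.~Villanger.
Kernel(s) for problems with no kernel: On out-trees with many leaves.
\emph{ACM Trans.\ Algorithms}, 8(4), 2012.

\bibitem{BDFH09}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin.
On problems without polynomial kernels.
\emph{J.\ Comput.\ Syst.\ Sci.}, 75(8):423--434, 2009.

\bibitem{FLMS12}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal{F}$-deletion: Approximation, kernelization and optimal FPT
algorithms.
In \emph{Proc.\ FOCS}, 2012. arXiv:1204.4230.

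\bibitem{FLRS11}
F.~V. Fomin, D.~Lokshtanov, V.~Raman, and S.~Saurabh.
Bidimensionality and EPTAS.
In \emph{Proc.\ SODA}, 2011. arXiv:1005.5449.

\bibitem{FS11}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J.\ Comput.\ Syst.\ Sci.}, 77(1):91--106, 2011.

\bibitem{GMT88}
H.~Gazit, G.~L. Miller, and S.-H. Teng.
Optimal tree contraction in the EREW model.
In \emph{Concurrent Computations: Algorithms, Architecture, and Technology}.
Plenum Press, 1988.

\bibitem{HKP20}
E.-M.~C. Hols, S.~Kratsch, and A.~Pieterse.
Approximate Turing kernelization for problems parameterized by treewidth.
In \emph{Proc.\ ESA}, LIPIcs 173, pages 60:1--60:23, 2020. arXiv:2004.12683.

\bibitem{KK23}
S.~Kratsch and P.~Kunz.
Approximate Turing kernelization and lower bounds for domination problems.
In \emph{Proc.\ IPEC}, LIPIcs 285, article 32, 2023. arXiv:2307.02241.

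\bibitem{LPRS17}
D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh.
Lossy kernelization.
In \emph{Proc.\ STOC}, 2017. arXiv:1604.04111.

\end{thebibliography}

\end{document}
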